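\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,lmodern,amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\mb}[1]{\bm{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\xs}{\bm{x}_{\star}}
\newcommand{\norm}[1]{\lVert #1\rVert_{2}}
\renewcommand{\P}{\mathbb{P}}

\title{Phase Retrieval Without Statistical Learning Theory:\\
A Short Proof for the Anchored Relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bahmani and Romberg proved that an anchored convex program recovers a
signal in $\mathbb{C}^{N}$ from $O(N)$ noisy phaseless measurements, under
a single small-ball assumption on the measurement vectors. Their argument
rests on Vapnik--Chervonenkis theory. We give a short proof of the same
theorem that uses no symmetrization, concentration inequality, covering
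argument, or VC dimension. If the program fails, a random polyhedron meets
a fixed ellipsoidal cap. Sliding along the cap leads to a point of the
polyhedron that can be specified by fewer than $2N$ measurements, and a
union bound shows that such a point is unlikely to exist. The hypotheses
and the error bound are unchanged, the anchor and the noise may depend on
the measurements, and fewer measurements are required than in the original
proof.
\end{abstract}

\section{Introduction}

Consider a unit vector $\xs\in\mathbb{C}^{N}$ observed through
\begin{equation}
b_{i}=|\mb a_{i}^{*}\xs|^{2}+\xi_{i},\qquad 0\le\xi_{i}\le\eta^{-1},
\qquad i=1,\dotsc,M,\label{eq:model}
\end{equation}
where the $\mb a_{i}$ are known and $\eta>0$. Suppose that an
\emph{anchor} $\mb a_{0}\ne\mb 0$ is also available, with
\begin{equation}
|\mb a_{0}^{*}\xs|\ge\delta\norm{\mb a_{0}}\label{eq:anchor}
\end{equation}
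for some $\delta\in(0,1)$. Write
$\langle\mb x,\mb y\rangle=\mathrm{Re}(\mb x^{*}\mb y)$. \citet{BR16}
estimate $\xs$, up to a global phase, by solving
\begin{equation}
\max_{\mb x}\ \langle\mb a_{0},\mb x\rangle\quad\text{subject to}\quad
|\mb a_{i}^{*}\mb x|^{2}\le b_{i},\quad 1\le i\le M.\label{eq:program}
\end{equation}
Their main result (Theorem 1 there) concerns i.i.d.\ vectors $\mb a_{i}$.
It assumes only that each large error allowed by the anchor condition
violates a linearized constraint with probability at least $p$. It
concludes that, with probability at least $1-\varepsilon$, the error is
$O(\eta^{-1})$ once $M\gtrsim_{p}N+\log\frac{1}{\varepsilon}$.

The difficulty is to rule out a continuum of possible errors at once. The
original proof does so by showing that empirical frequencies converge
uniformly over halfspaces. We instead reduce the continuum to a finite
list of test points. The relevant errors can all be moved onto one cap of
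an ellipsoid. If some point of this cap satisfies the linearized
constraints, we slide it along the cap, keeping tight constraints tight,
until no further constraint can be reached. The piece of the cap in which
we end up lies entirely in the feasible polyhedron, and it is one of at
most two pieces cut out by a set of at most $2N-1$ constraints. The other
constraints are independent of these pieces, so a union bound finishes the
proof. Theorem \ref{thm:main} in Section \ref{sec:analysis} shows in this
way that
\begin{equation}
M\ge\frac{2}{p}\Bigl(2N\log\frac{2}{p}+\log\frac{1}{\varepsilon}\Bigr)
\label{eq:M}
\end{equation}
measurements suffice. The original proof takes
$M=\frac{16}{p^{2}}\bigl(2N\log\frac{8e}{p^{2}}+\log\frac{8}{\varepsilon}\bigr)$.

\subsection{Dependence of the anchor on the data}

Anchors are usually computed from the measurements themselves, for example
by a spectral method, and the original theorem allows this. It also allows
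adversarial noise within the bounds in \eqref{eq:model}. We keep both
features: the exceptional event in our proof is defined by
$\mb a_{1},\dotsc,\mb a_{M}$ alone, and outside it the guarantee holds for
every admissible anchor and noise vector. For this reason we cannot simply
count the active constraints of \eqref{eq:program}. Through the anchor,
the solution may depend on all of the other measurements too.

\subsection{Related work}

The program \eqref{eq:program} was found independently by \citet{GS16},
who named it \emph{PhaseMax} and analyzed it through sphere coverings, for
an anchor independent of the measurements. \citet{HV16} gave a short proof
for real, noiseless Gaussian measurements and a sufficiently accurate
anchor, using matrix concentration and a covering argument. \citet{DTL18}
found sharp asymptotics in the real Gaussian case. \citet{BR17} treated a
more general estimator by the small-ball method, with a bound that also
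involves a Rademacher complexity. None of these results gives the theorem
under its original hypothesis, which places no condition on moments.

The simplest earlier proof that we know in this generality is the original
one, or its variant that invokes the $\varepsilon$-net theorem
\citep{HW87,BEHW89}. That variant already gives the order of
\eqref{eq:M}, so our contribution is the proof and not the rate. Both
versions rely on symmetrization with a second sample, a tail bound for
that sample, and a bound on the growth function of halfspaces, obtained
from the Sauer--Shelah lemma and Radon's theorem. None of these steps
occurs below.

Our ingredients have precedents. Lemma \ref{lem:error} is the
deterministic part of the argument of \citet{BR16}, reproved here, and our
ellipsoid appears in their computation for Gaussian vectors. The union
bound over small subsamples is that of sample compression \citep{LW86} and
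of scenario optimization \citep{CC06}. Its closest geometric relatives are
the count of uncovered crossings of random caps by \citet{Gil65}, and the
union bound over facets of a random polytope by \citet{DFM92}; see also
\citet[Section 4.2]{CTV20}. Lemma \ref{lem:slide} is an elementary case of
a standard device for finding points in semialgebraic sets
\citep[Chapter 13]{BPR06}. What we add is the observation that the
nonconvex set of errors in the theorem reduces, with no loss in any
parameter, to a single cap on which these devices apply.

\subsection{Variations and limitations}

Replacing $\mb h$ by $\eta\mb h$ shows that neither the hypothesis
\eqref{eq:smallball} below nor the exceptional event in the proof depends
on $\eta$. Outside that event the error is therefore at most
$\lVert\mb\xi\rVert_{\infty}/t$ for all non-negative noise vectors, and
noiseless recovery is exact. On the other hand, uniform convergence shows
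that each large error violates a fixed fraction of the constraints, whereas
we show only that it violates one. This is all that the theorem needs.

\section{Theoretical Analysis}\label{sec:analysis}

Multiplying the anchor by a unit complex number multiplies the solutions
of \eqref{eq:program} by the same number, and positive scaling leaves them
unchanged. In the proofs we may thus assume that $\mb a_{0}^{*}\xs=1$.
Every $\mb h\in\mathbb{C}^{N}$ will be written as
\[
\mb h=(u+\imath v)\xs+\mb w,\qquad u,v\in\mathbb{R},\quad\xs^{*}\mb w=0.
\]
With $\kappa=\sqrt{\delta^{-2}-1}$, the two cones of \citet{BR16} are
\[
\mc C'_{\delta}=\{\mb h:u\ge-\kappa\norm{\mb w}\},\qquad
\mc R_{\delta}=\{\mb h:|v|\le\delta^{-1}\norm{\mb w}\}.
\]

\subsection{Geometry of the linearized constraints}

Put $\mb z_{i}=\mb a_{i}\mb a_{i}^{*}\xs$ and
\[
\mc P=\bigl\{\mb h:\langle\mb z_{i},\mb h\rangle\le\tfrac{1}{2}\eta^{-1}
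\text{ for }1\le i\le M\bigr\}.
\]
This polyhedron is convex and contains $\mb 0$. Since
$\mb z_{i}^{*}\xs=|\mb a_{i}^{*}\xs|^{2}$ is real,
$\langle\mb z_{i},\mb h\rangle$ does not depend on the coordinate $v$.

\begin{lem}\label{lem:error}
If $\mb x$ is feasible for \eqref{eq:program} and
$\mb a_{0}^{*}\mb x\in[1,\infty)$, then $\mb h=\mb x-\xs$ belongs to
$\mc P\cap\mc C'_{\delta}\cap\mc R_{\delta}$.
\end{lem}

\begin{proof}
Feasibility gives
$2\langle\mb z_{i},\mb h\rangle+|\mb a_{i}^{*}\mb h|^{2}\le\xi_{i}\le\eta^{-1}$,
so $\mb h\in\mc P$. Write $\mb a_{0}=\xs+\mb e$ with $\xs^{*}\mb e=0$.
Then $\norm{\mb e}\le\kappa$ by \eqref{eq:anchor}, and
\[
u+\imath v+\mb e^{*}\mb w=\mb a_{0}^{*}\mb h\in[0,\infty).
\]
Taking real and imaginary parts yields $u\ge-\kappa\norm{\mb w}$ and
$|v|\le\kappa\norm{\mb w}\le\delta^{-1}\norm{\mb w}$.
\end{proof}

Let $\mc V=\{\mb h:v=0\}$, a real vector space of dimension $d=2N-1$. For
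$I\subseteq\{1,\dotsc,M\}$, define the flat
\[
\mc F_{I}=\bigl\{\mb y\in\mc V:\langle\mb z_{i},\mb y\rangle
=\tfrac{1}{2}\eta^{-1}\text{ for }i\in I\bigr\},
\qquad\mc F_{\varnothing}=\mc V.
\]
The next lemma is the sliding argument. Throughout, ``component'' means
path component.

\begin{lem}\label{lem:slide}
If a set $\mc S\subseteq\mc V$ meets $\mc P$, then for some $I$ with
$|I|\le d$, an entire component of $\mc S\cap\mc F_{I}$ lies in $\mc P$.
\end{lem}

\begin{proof}
Choose $\mb y\in\mc S\cap\mc P$ whose set $J$ of tight constraints is as
large as possible. Suppose that a path in $\mc S\cap\mc F_{J}$ starts at
$\mb y$ and leaves $\mc P$. The constraints outside $J$ are strict at
$\mb y$, so there is a first time at which one of them becomes tight. At
that time the path is at a point of $\mc S\cap\mc P$ with more tight
constraints than $\mb y$, which is impossible. Hence the component of
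$\mb y$ in $\mc S\cap\mc F_{J}$ lies in $\mc P$. Finally, a consistent
linear system in $d$ unknowns is equivalent to at most $d$ of its
equations, so $\mc F_{J}=\mc F_{I}$ for some $I$ with $|I|\le d$.
\end{proof}

We will apply this to a \emph{cap}, by which we mean the intersection of
the surface of an ellipsoid in $\mc V$ with a closed halfspace. \emph{A
flat meets a cap in at most two components.} To see this, change
coordinates so that the ellipsoid is a sphere. A flat of dimension at most
one meets it in at most two points. A larger flat meets it in the empty
set, a point, or a sphere of positive dimension, and the part of such a
sphere in a closed halfspace is empty or path connected.

\subsection{Recovery from random measurements}

We can now state and prove the theorem of \citet{BR16}, with explicit
constants. Their $p_{\min}(\delta,t)$ is our $p$.

\begin{thm}\label{thm:main}
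Fix a unit vector $\xs\in\mathbb{C}^{N}$ and constants
$\delta,p\in(0,1)$ and $t,\eta>0$. Let $\mb a_{1},\dotsc,\mb a_{M}$ be
independent copies of a random vector $\mb a$ such that
\begin{equation}
\P\bigl(\langle\mb a\mb a^{*}\xs,\mb h\rangle>\tfrac{1}{2}\eta^{-1}\bigr)\ge p
\quad\text{for all }\mb h\in\mc C'_{\delta}\cap\mc R_{\delta}
\text{ with }\norm{\mb h}>(t\eta)^{-1}.\label{eq:smallball}
\end{equation}
With probability at least $1-(2/p)^{2N}e^{-pM/2}$, the following holds for
all noise vectors as in \eqref{eq:model} and all anchors obeying
\eqref{eq:anchor}. The program \eqref{eq:program} has a solution, and
every solution $\widehat{\mb x}$ satisfies
\[
\norm{\widehat{\mb x}-\omega\xs}\le(t\eta)^{-1},
\]
where $\omega$ is the unit complex number for which
$\mb a_{0}^{*}(\omega\xs)>0$. In particular, under \eqref{eq:M} the
probability is at least $1-\varepsilon$.
\end{thm}

\begin{proof}
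Our normalization makes $\omega=1$. For $\rho>(t\eta)^{-1}$ let
\[
\mc S_{\rho}=\bigl\{u\xs+\mb w\in\mc V:\
u^{2}+(1+\delta^{-2})\norm{\mb w}^{2}=\rho^{2},\ \
u\ge-\kappa\norm{\mb w}\bigr\}.
\]
Given the equation, the inequality is equivalent to
$u\ge-\rho\sqrt{(1-\delta^{2})/2}$, so $\mc S_{\rho}$ is a cap. It has two
properties.
\begin{enumerate}
\item[(a)] \emph{Each fixed $\mb y\in\mc S_{\rho}$ violates the $i$th
constraint of $\mc P$ with probability at least $p$.} Indeed,
$\mb h=\mb y+\imath\delta^{-1}\norm{\mb w}\xs$ lies in
$\mc C'_{\delta}\cap\mc R_{\delta}$, has norm $\rho$, and satisfies
$\langle\mb z_{i},\mb h\rangle=\langle\mb z_{i},\mb y\rangle$. So
\eqref{eq:smallball} applies.
\item[(b)] \emph{If some $\mb h\in\mc P\cap\mc C'_{\delta}\cap\mc R_{\delta}$
has norm $\rho$, then $\mc S_{\rho}$ meets $\mc P$.} Indeed,
$\mb y=u\xs+\mb w$ lies in $\mc P\cap\mc C'_{\delta}$, and
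$u^{2}+(1+\delta^{-2})\norm{\mb w}^{2}\ge\rho^{2}$ because
$\mb h\in\mc R_{\delta}$. Shrinking $\mb y$ toward $\mb 0$ brings it onto
$\mc S_{\rho}$ without leaving $\mc P$.
\end{enumerate}

Fix $I$ and condition on $(\mb a_{i})_{i\in I}$. The set
$\mc S_{\rho}\cap\mc F_{I}$ is now deterministic and has at most two
components. Pick one point in each. By (a) and independence, each of these
points satisfies the other $M-|I|$ constraints with probability at most
$(1-p)^{M-|I|}$. Hence the probability that some component lies in $\mc P$
is at most $2(1-p)^{M-|I|}$.\footnote{The event reads
``$\mc S_{\rho}\cap\mc F_{I}$ meets $\mc P$'' when $\dim\mc F_{I}\le1$,
and ``$\mc S_{\rho}\cap\mc F_{I}$ meets $\mc P$ but not its complement''
otherwise. It is Borel because $\mc S_{\rho}$ is compact. Fubini's theorem
therefore applies, and the points need not be picked measurably.} By Lemma
\ref{lem:slide}, the union bound, and the binomial theorem,
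\begin{align*}
\P(\mc S_{\rho}\text{ meets }\mc P)
&\le2\sum_{k\le d}\binom{M}{k}(1-p)^{M-k}
\le2\Bigl(\frac{2}{p}\Bigr)^{d}\sum_{k=0}^{M}\binom{M}{k}
\Bigl(\frac{p}{2}\Bigr)^{k}(1-p)^{M-k}\\
&=2\Bigl(\frac{2}{p}\Bigr)^{d}\Bigl(1-\frac{p}{2}\Bigr)^{M}
\le\Bigl(\frac{2}{p}\Bigr)^{2N}e^{-pM/2}.
\end{align*}
Since $\mc P$ is closed under shrinking, these events grow as $\rho$
decreases. The same bound thus holds for their union over
$\rho>(t\eta)^{-1}$, which is our exceptional event.

Outside this event, take any admissible anchor and noise, and let $\mc X$
be the closed set of feasible $\mb x$ with
$\mb a_{0}^{*}\mb x\in[1,\infty)$. It contains $\xs$, and by Lemma
\ref{lem:error} and (b) all of its points are within $(t\eta)^{-1}$ of
$\xs$. Rotating the phase of a feasible $\mb x$ preserves feasibility and
can raise the objective to $|\mb a_{0}^{*}\mb x|$. The maximum in
\eqref{eq:program} is therefore attained on the compact set $\mc X$, and
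nowhere else.
\end{proof}

The proof of the theorem is complete. As an example, \citet[Lemma 3]{BR16}
verify \eqref{eq:smallball} for Gaussian vectors by evaluating an integral
of Rayleigh and normal variables. Their bound also follows quickly from
the classical diagonalization of a Hermitian form in Gaussian variables.

\begin{lem}\label{lem:gauss}
For $\mb a\sim\mathrm{Normal}(\mb 0,\frac12\mb I)
+\imath\,\mathrm{Normal}(\mb 0,\frac12\mb I)$, condition
\eqref{eq:smallball} holds with
\[
p=\tfrac{1}{2}\bigl(1-\sqrt{1-\delta^{2}}\bigr)e^{-2\sqrt{2}\,\delta^{-2}t}.
\]
\end{lem}

\begin{proof}
Take $\mb h$ as in \eqref{eq:smallball}, and set
$s=(u^{2}+\norm{\mb w}^{2})^{1/2}>0$ and $q=1+u/s$. Because
$\mb h\in\mc C'_{\delta}$, we have
$q\ge1-\sqrt{1-\delta^{2}}\ge\delta^{2}/2$. Now
$2\langle\mb a\mb a^{*}\xs,\mb h\rangle=\mb a^{*}\mb Q\mb a$ for
$\mb Q=2u\,\xs\xs^{*}+\mb w\xs^{*}+\xs\mb w^{*}$, whose eigenvalues are
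$u+s=sq$ and $u-s=-s(2-q)$, apart from zeros. By unitary invariance,
$\mb a^{*}\mb Q\mb a$ has the law of $sqE_{1}-s(2-q)E_{2}$, with
$E_{1},E_{2}$ independent standard exponential variables. Conditioning on
$E_{2}$ gives
\[
\P(\mb a^{*}\mb Q\mb a>\eta^{-1})
=\mathbb{E}\exp\Bigl(-\frac{1}{\eta sq}-\frac{2-q}{q}E_{2}\Bigr)
=\frac{q}{2}\,e^{-1/(\eta sq)}.
\]
Since $\mb h\in\mc R_{\delta}$ and
$\norm{\mb w}^{2}=s^{2}q(2-q)\le2s^{2}q$,
\[
(t\eta)^{-2}<\norm{\mb h}^{2}\le s^{2}+\delta^{-2}\norm{\mb w}^{2}
\le(sq)^{2}\bigl(q^{-2}+2\delta^{-2}q^{-1}\bigr)\le8\delta^{-4}(sq)^{2}.
\]
Thus $1/(\eta sq)\le2\sqrt{2}\,\delta^{-2}t$, and the claim follows.
\end{proof}

\end{document}
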